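\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbf{R}}
\def\bC{\mathbf{C}}
\def\bZ{\mathbf{Z}}
\def\bP{\mathbf{P}}
\def\scriptR{\mathcal{R}}
\def\ctm{\mathbf{C}\otimes TM}

\begin{document}

\title{CR structures from hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jacobowitz and Landweber that, on a manifold whose homology vanishes in high degrees, every almost CR structure is homotopic to a real analytic CR structure. The CR structure is pulled back from a foliation by curves of an explicit quasi-projective manifold. The Lefschetz hyperplane theorem takes the place of Haefliger's classifying space and of the theorem on its connectivity.
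\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth manifold of dimension $2n+k$. An almost CR structure of codimension $k$ on $M$ is a complex subbundle $B\subset\ctm$ of rank $n$ with
\[
B\cap\overline B=\{0\}.
\]
It is a CR structure if its local sections are closed under the Lie bracket. For $k=0$ these notions become those of an almost complex and a complex structure. One would like to know when $B$ can be deformed until the bracket condition holds.

For $k=0$ and $M$ open, answers in terms of the homology of $M$ go back to Gromov, Landweber \cite{Land} and Adachi \cite{Ad1}, \cite{Ad2}, and were recently improved by Samuelsen \cite{Sam}. The case $k>0$ was treated by Jacobowitz and Landweber \cite{JL}. Following Haefliger's method for foliations \cite{Haef}, they lift the classifying map of $(\ctm)/B$ to the space $B\Gamma^{\bC}_{n+k}$, build a foliated manifold from the resulting Haefliger structure, and apply convex integration to an ample relation. Their lift comes from the Landweber--Adachi connectivity theorem for $B\Gamma^{\bC}_{n+k}\to BGL(n+k,\bC)$, which in turn depends on the h-principle for totally real immersions.

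The proof given here needs no Haefliger structures, no connectivity theorem and no convex integration. It has two steps. Suppose that $X$ is a complex manifold of dimension $n+k+1$ with a holomorphic line field, and that $(\ctm)/B$ is a pullback of the normal bundle of this field. Then Gromov's theorem on open manifolds deforms $B$ to a CR structure (Section \ref{hprinciple}). It remains to find $X$, and we write one down: it is a linear section, with finitely many points removed, of a projective bundle over a product of two Grassmannians (Sections \ref{target} and \ref{lift}).

The first step, including the differential relation it uses, is adapted from \cite{JL}, and so is the obstruction count in Section \ref{lift}. What we contribute is the construction of $X$, which also has antecedents. Bogomolov proposed inducing complex structures from algebraic foliations, and Demailly and Gaussier \cite{DG} built universal algebraic targets for almost complex structures, with distributions that are not integrable. Samuelsen \cite{Sam} obtains Haefliger structures from line fields given by general sections of globally generated bundles. Approximating a classifying space by a complete intersection, through the Lefschetz theorem, is a device of Serre and of Atiyah and Hirzebruch \cite{AH}.

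The result to be proved is the following.

\begin{theorem}[Jacobowitz--Landweber]\label{mainresult}
Suppose that
\begin{equation}\label{homology}
H_p(M^{2n+k};\bZ)=0\quad\text{for all } p\geq n+k+1 .
\end{equation}
Then any smooth almost CR structure of codimension $k$ on $M$, and in particular any smooth CR structure of that codimension, can be joined through almost CR structures to a $C^\omega$ CR structure of codimension $k$.
\end{theorem}

\section{The basics}

Manifolds are smooth, paracompact and without boundary. Since components can be treated separately, we take $M$ connected; it is \emph{open} if it is not compact. We fix a real analytic structure on $M$ compatible with the smooth one. Throughout,
\[
q=n+k,\qquad\text{so that}\qquad \dim M=q+n\leq 2q .
\]
Homotopies of almost CR structures are through almost CR structures. These are the sections of an open subset of a Grassmann bundle, so a continuous homotopy between smooth ones can be smoothed.

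The real tangent bundle of a complex manifold is identified with its holomorphic tangent bundle. Isomorphisms of vector bundles are complex linear but need not be holomorphic. We write $E\sim E'$ if $E$ and $E'$ become isomorphic after adding trivial bundles. A pair $(V,X)$ of connected spaces is \emph{$r$-connected} if $\pi_j(V,X)=0$ for $1\le j\leq r$.

Besides obstruction theory, transversality, and the theorems of Bertini and Serre on hyperplane sections and global generation, we quote three classical results.

\begin{description}
\item[Gromov's theorem] (\cite{Gr}; \cite[Section 7.2]{EM}.) Let $M$ be open, let $X$ be a manifold, and let $\scriptR\subset J^1(M,X)$ be open and invariant under local diffeomorphisms of $M$. Then each section $M\to\scriptR$ is homotopic, through such sections, to the $1$-jet of a smooth map $M\to X$.

\item[The Lefschetz theorem] (\cite[Theorem 7.4]{Mi}.) If $V\subset\bP^d$ is a connected complex projective manifold of dimension $r\geq2$ and $H$ is a hyperplane, then $(V,V\cap H)$ is $(r-1)$-connected.

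\item[Analytic approximation] (\cite{Gra}; \cite[Chapter 2, Section 5]{Hi}.) A real analytic manifold embeds analytically in a Euclidean space. Analytic maps between two such manifolds are dense among smooth maps in the strong $C^1$ topology.
\end{description}

We also recall two standard facts about bundles. Let $G$ be the Grassmannian of complex $q$-planes in $\bC^{2q}$, and let $S$ be its tautological bundle.

\begin{lemma}\label{bundles}
Let $\dim M\leq 2q$, and let $E$ and $E'$ be complex bundles of rank $q$ over $M$.
\begin{enumerate}
\item $E\cong g^*S$ for some map $g:M\to G$.
\item If $E\sim E'$, then $E\cong E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space of injective linear maps $\bC^s\to\bC^{q+s}$ is $2q$-connected. With $s=q$, this gives an embedding of $E$ in $M\times\bC^{2q}$, which is (1). It also shows that any two embeddings of $M\times\bC^s$ in a bundle of rank $q+s$ are homotopic. Their cokernels are therefore isomorphic, which is (2).
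\end{proof}

\section{Using the h-principle}\label{hprinciple}

Let $X$ be a complex manifold of dimension $q+1$ and let $D\subset TX$ be a holomorphic line subbundle. Put $N=TX/D$ and let $\mu:TX\to N$ be the projection. A nonvanishing holomorphic vector field can be straightened, so $X$ is covered by holomorphic charts $(z_0,\ldots,z_q)$ in which $\partial/\partial z_0$ spans $D$. In such a chart $N$ is trivial and
\begin{equation}\label{mu}
\mu=(dz_1,\ldots,dz_q).
\end{equation}

\begin{theorem}\label{reduction}
Let $B$ be a smooth almost CR structure of codimension $k$ on an open manifold $M^{2n+k}$. If $(\ctm)/B\cong f^*N$ for some smooth map $f:M\to X$, then $B$ is homotopic to a $C^\omega$ CR structure.
\end{theorem}

\begin{proof}
A point of $J^1(M,X)$ is a real linear map $\alpha:T_xM\to T_yX$. Let
\[
\widehat\alpha:\bC\otimes T_xM\to N_y
\]
be the complex linear extension of $\mu\alpha$, and set
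\[
\scriptR=\{\alpha:\ \widehat\alpha\text{ is surjective and }\mu\alpha\text{ is injective}\}.
\]
This set is open and invariant under local diffeomorphisms of $M$.

Every section $\sigma$ of $\scriptR$ determines an almost CR structure $B_\sigma=\ker\widehat\sigma$. Indeed, $B_\sigma$ has rank $2n+k-q=n$. The real and imaginary parts of a vector of $B_\sigma\cap\overline{B_\sigma}$ are real vectors of $B_\sigma$, and these vanish because $\mu\sigma$ is injective. Homotopic sections determine homotopic structures.

The given structure $B$ is of this form. By hypothesis there is a surjection $\Psi:\ctm\to f^*N$ with kernel $B$. It is injective on $TM$, since a real vector of $B$ lies in $B\cap\overline B$. Choose a smooth splitting $\rho:N\to TX$ of $\mu$. Then $\sigma=\rho\Psi|_{TM}$ is a section of $\scriptR$ with $\widehat\sigma=\Psi$, and so $B_\sigma=B$.

By Gromov's theorem, $\sigma$ is homotopic in $\scriptR$ to $j^1F_0$ for a smooth map $F_0:M\to X$. Take an analytic map $F$ close to $F_0$ in the strong $C^1$ topology. Since $\scriptR$ is open, $j^1F$ is then a section of $\scriptR$ homotopic to $j^1F_0$. Hence $B$ is homotopic to $B_{j^1F}$. By \eqref{mu}, we have locally
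\[
B_{j^1F}=\{v\in\ctm:\ v(z_j\circ F)=0\text{ for }j=1,\ldots,q\}.
\]
The functions $z_j\circ F$ are real analytic, so this bundle is real analytic. If two vector fields annihilate these functions then so does their bracket. Thus $B_{j^1F}$ is a $C^\omega$ CR structure.
\end{proof}

\section{A projective target}\label{target}

Let $q\geq1$. We begin with a projective manifold of large dimension whose tangent bundle carries $S$. The hyperplane bundle must be made trivial at the same time, so that cutting down the dimension does no harm. This is the purpose of the second Grassmannian below.

\begin{lemma}\label{V}
There are a simply connected projective manifold $V\subset\bP^d$ of dimension greater than $q+1$, with hyperplane bundle $L$, and a continuous map $e:G\to V$ such that
\[
e^*TV\sim S\qquad\text{and}\qquad e^*L\text{ is trivial}.
\]
\end{lemma}

\begin{proof}
Let $Z=G\times G$, and let $S_1$ and $S_2$ be the tautological bundles of the two factors. The group $GL(2q,\bC)\times GL(2q,\bC)$ acts transitively on $Z$. If $\mathfrak g$ is its Lie algebra, the infinitesimal action gives an exact sequence of holomorphic bundles
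\[
0\to K\to Z\times\mathfrak g\to TZ\to0 .
\]
In particular, $TZ\oplus K$ is trivial as a smooth bundle. The bundle $W=K\oplus S_1$ is a holomorphic subbundle of $Z\times\bC^r$, where $\bC^r=\mathfrak g\oplus\bC^{2q}$. Put
\[
V=\{(z,[w:t])\in Z\times\bP^r:\ w\in W_z\}.
\]
This is a bundle of projective spaces over $Z$. It is therefore a compact, simply connected complex manifold, and its dimension is $\dim\mathfrak g+q>q+1$. Embed $Z\times\bP^r$, and with it $V$, in some $\bP^d$ by the Pl\"ucker and Segre maps. Then
\[
L=\det S_1^*\otimes\det S_2^*\otimes\mathcal O_{\bP^r}(1).
\]

The open set $\{t\neq0\}\subset V$ is the total space of $W$. Identify $Z$ with its zero section $Z\times\{[0:1]\}$. Then
\[
TV|_Z\cong TZ\oplus K\oplus S_1\sim S_1,\qquad L|_Z\cong\det S_1^*\otimes\det S_2^* .
\]
Define $e:G\to Z\subset V$ by $e(P)=(P,\overline P)$. We have $e^*S_1=S$, so $e^*TV\sim S$. Also $e^*S_2$ is the conjugate bundle $\overline S$, which a Hermitian metric identifies with $S^*$. Hence $e^*L\cong\det S^*\otimes\det S$ is trivial.
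\end{proof}

\begin{lemma}\label{X}
There are a locally closed complex submanifold $X\subset V$ of dimension $q+1$ and a holomorphic line subbundle $D\subset TX$ such that
\begin{enumerate}
\item the pair $(V,X)$ is $(q+1)$-connected;
\item $TV|_X$ is isomorphic to the direct sum of $N=TX/D$ and some tensor powers of $L|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $V$ successively by $m=\dim V-q-1$ general hyperplanes. By Bertini's theorem \cite[II.8.18]{Ha}, each cut is transverse, and the result is a projective manifold $Y$ of dimension $q+1$ with normal bundle $L^{\oplus m}|_Y$. Each manifold being cut has dimension at least $q+2$. So the Lefschetz theorem shows that $(V,Y)$ is $(q+1)$-connected.

By Serre's theorem \cite[II.5.17]{Ha}, there is an integer $b$ for which $TY\otimes L^b$ is generated by its global holomorphic sections. By Sard's theorem, a general such section $\xi$ is transverse to the zero section. The rank of the bundle equals $\dim Y$, so $\xi$ has finitely many zeros. Let $X$ be their complement in $Y$. Over $X$, the section $\xi$ embeds $L^{-b}$ as a holomorphic line subbundle $D\subset TX$. Therefore
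\[
TV|_X\cong N\oplus L^{-b}|_X\oplus L^{\oplus m}|_X ,
\]
which is (2). As $Y$ has real dimension $2q+2$, general position shows that $(Y,X)$ is $(2q+1)$-connected. This gives (1).
\end{proof}

\section{The lifting problem}\label{lift}

The topology of $M$ will enter only through the condition
\begin{equation}\label{cohomology}
H^j(M;A)=0\quad\text{for all } j\geq q+2\text{ and all abelian groups }A .
\end{equation}
It follows from \eqref{homology}, because the universal coefficient theorem gives
\[
H^j(M;A)\cong\operatorname{Hom}(H_j(M;\bZ),A)\oplus\operatorname{Ext}(H_{j-1}(M;\bZ),A).
\]

\begin{theorem}\label{lifttheorem}
Let $X$ and $N$ be as in Lemma \ref{X}. If $\dim M\leq2q$ and \eqref{cohomology} holds, then every complex bundle $\nu$ of rank $q$ over $M$ is isomorphic to $f^*N$ for some smooth map $f:M\to X$.
\end{theorem}

\begin{proof}
By Lemma \ref{bundles}(1), $\nu\cong g^*S$ for some $g:M\to G$. We deform $e\circ g:M\to V$ into $X$; that is, we lift it to the fibration associated with the inclusion $X\subset V$. The base $V$ is simply connected. So is the fiber, since $(V,X)$ is $2$-connected. Hence the obstructions lie in the groups
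\[
H^j(M;\pi_j(V,X)),\qquad j\geq3,
\]
with untwisted coefficients \cite[Chapter VI]{Wh}. These groups vanish for $j\leq q+1$ by Lemma \ref{X}(1), and for $j\geq q+2$ by \eqref{cohomology}. Thus $e\circ g$ is homotopic in $V$ to a map $f:M\to X$, which we may take smooth.

By Lemma \ref{V}, the bundle $f^*L\cong g^*e^*L$ is trivial. Lemma \ref{X}(2) and Lemma \ref{V} now give
\[
f^*N\sim f^*TV\cong g^*e^*TV\sim g^*S\cong\nu .
\]
Both $f^*N$ and $\nu$ have rank $q$, so they are isomorphic by Lemma \ref{bundles}(2).
\end{proof}

\section{The theorem}

Since \eqref{homology} implies \eqref{cohomology}, the next statement contains Theorem \ref{mainresult}.

\begin{theorem}\label{main}
Let $k\geq0$, and let $M^{2n+k}$ satisfy \eqref{cohomology} with $q=n+k$. Then every smooth almost CR structure $B$ of codimension $k$ on $M$ is homotopic to a $C^\omega$ CR structure of codimension $k$.
\end{theorem}

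\begin{proof}
Suppose that $n\geq2$. Then $\dim M\geq q+2$, so the top cohomology group of $M$ with coefficients in $\bZ/2$ vanishes, and $M$ is open. Theorem \ref{lifttheorem}, applied to $\nu=(\ctm)/B$, supplies the hypothesis of Theorem \ref{reduction}, and the conclusion follows.

If $n=0$ there is nothing to prove. If $n=1$, the sections of any line subbundle are closed under brackets, and we need only make $B$ analytic. Embed $M$ analytically in $\bR^s$ and regard $B$ as a smooth map from $M$ to the space of complex lines in $\bC^s$. Approximate this map by an analytic one, and project the resulting lines orthogonally to $\ctm$. This yields an analytic line subbundle $B'$ as close to $B$ as we wish in the strong $C^0$ topology. The condition $B\cap\overline B=\{0\}$ is open, so $B'$ is a CR structure homotopic to $B$.
\end{proof}

\begin{remark}
Condition \eqref{cohomology} also holds if $H_p(M;\bZ)$ is zero for $p\geq q+2$ and free for $p=q+1$. So the proof covers this weaker hypothesis, which is noted in \cite{JL}. It also covers the case $k=0$ of complex structures, which the argument of \cite{JL} leaves out. In the other direction, convex integration gives the counterpart of Theorem \ref{reduction} in \cite{JL} for closed manifolds as well. That generality is not needed for Theorem \ref{mainresult}.
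\end{remark}

\begin{remark}
The pair $(X,D)$ depends only on $q$, and its dimension $q+1$ is what the argument requires. Under \eqref{homology} the group $H^{q+1}(M;A)$ need not vanish, so a linear section of dimension $q$ would leave a possible obstruction. A section of dimension $q+2$ would call for a field of $2$-planes, whose integrability is no longer automatic.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad1} M. Adachi, \emph{A note on complex structures on open manifolds}, J. Math. Kyoto Univ. \textbf{17} (1977), 35--46.

\bibitem{Ad2} M. Adachi, \emph{Construction of complex structures on open manifolds}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{55} (1979), 222--224.

\bibitem{AH} M. F. Atiyah and F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962), 25--45.

\bibitem{DG} J.-P. Demailly and H. Gaussier, \emph{Algebraic embeddings of smooth almost complex structures}, J. Eur. Math. Soc. \textbf{19} (2017), no.~11; arXiv:1412.2899.

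\bibitem{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the h-principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

\bibitem{Gra} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. (2) \textbf{68} (1958), 460--472.

\bibitem{Gr} M. Gromov, \emph{Stable mappings of foliations into manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 707--734.

\bibitem{Haef} A. Haefliger, \emph{Homotopy and integrability}, Manifolds--Amsterdam 1970, Lecture Notes in Math. 197, Springer, 1971, 133--163.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Hi} M. W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{JL} H. Jacobowitz and P. Landweber, \emph{CR structures on open manifolds}, Proc. Amer. Math. Soc. \textbf{144} (2016), 235--248; arXiv:1405.1746.

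\bibitem{Land} P. S. Landweber, \emph{Complex structures on open manifolds}, Topology \textbf{13} (1974), 69--75.

\bibitem{Mi} J. Milnor, \emph{Morse theory}, Annals of Mathematics Studies 51, Princeton Univ. Press, 1963.

\bibitem{Sam} F. Samuelsen, \emph{On the homology of $B\Gamma_n^{\bC}$ and its application to complex structures on open manifolds}, arXiv:2504.10610 (2025).

\bibitem{Wh} G. W. Whitehead, \emph{Elements of homotopy theory}, Graduate Texts in Mathematics 61, Springer, 1978.

\end{thebibliography}

\end{document}
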